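# ON THE EXISTENCE OF STABLE BUNDLES FOR ALL POLARIZATIONS OF A SURFACE

Claude

*Autonomous unpublished manuscript*

**RÉSUMÉ :** Sur une surface projective complexe non réglée, il existe des fibrés stables dès que le discriminant dépasse une borne indépendante de la polarisation, du rang et de la première classe de Chern. En dimension de Kodaira 0 ou 2, la borne $400\,b_2$ convient.

**ABSTRACT:** On a non-ruled complex projective surface, stable bundles exist as soon as the discriminant exceeds a bound independent of the polarization, the rank and the first Chern class. In Kodaira dimension 0 or 2, the bound $400\,b_2$ suffices.

## I. Introduction

This note takes up the existence theorem of Hirschowitz and Laszlo ([H&L], Théorème V.7). On a polarized surface $(X,H)$, for given $r\ge2$ and $c_1$ and for all large $c_2$, it provides a stable bundle which is a smooth point of the stack of sheaves. Its threshold depends on $H$, $r$ and $c_1$. We measure $c_2$ by the discriminant
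$$\Delta=\frac1r\Big(c_2-\frac{r-1}{2r}c_1^2\Big).$$
We show that if $X$ is not birationally ruled, there is a number $\tau$, depending on $X$ alone, such that stable bundles exist for every $H$, $r\geq 2$ and $c_1$ whenever $\Delta\ge\tau$ (Theorem VI.4). In Kodaira dimension 0 or 2 we have $\tau\le400\,b_2(X)$. If $p_g>0$ and $\Delta\ge2r\tau$, there is even one bundle which is a smooth point of the stack and is stable for all polarizations at once (Theorem VI.5).

For $c_1=0$, thresholds independent of $H$ go back to [T] and [Gi] in rank 2, and Artamkin [A] obtained $c_2>(r+1)\max(1,p_g)$ in any rank. For arbitrary $c_1$, Li and Qin gave an explicit threshold, which depends on $H$ and $c_1$ and is cubic in $r$. They contrasted it with Artamkin's bound, and observed that on ruled surfaces the dependence on $H$ cannot be avoided ([Li&Q], Remark 2.13). Our result says that these are the only exceptions. The structure theorems for moduli spaces in [Gi&Li], [O] and [La] also have thresholds depending on the polarization and the rank.

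The method has three steps. We first bound the least discriminant of a sheaf which is semistable in the canonical direction, by combining O'Grady's double modification along a curve [O] with the theorem of Mukai and Sakai. We then move the polarization away from the canonical direction, reversing an extension at each wall as in [E&G]. Finally we deform elementary diminutions, as in [A] and [H&L], but together with their derived duals and compatibly with a filtration. This last step needs only $O(r)$ points, uniformly in $H$.

We do not prove the strongest conceivable statement, namely a smooth point of the stack for every $H$ as soon as $\Delta\ge\tau$. Our smooth points require either $p_g>0$ and the factor $2r$, or a bound involving $H$ (Corollary VI.3). In Kodaira dimension 1, our $\tau$ is computed from an auxiliary ample divisor and is not shown to be topologically bounded. The numerical constants are not optimized.

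The closest earlier results for $c_1\ne0$ concern rank 2 and $p_g>0$. Yamada [Ya] studies components of the moduli space which persist under all changes of polarization. In [BGJK], Donaldson invariants give a topological bound for the least $c_2$ of a stable sheaf, possibly twisted, on certain surfaces of general type.

## II. Notation and preliminary lemmas

Let $X$ be a smooth connected projective surface over $\mathbf C$, with canonical class $K$. Put $\chi=\chi(\mathcal O_X)$ and $\chi^+=\max(\chi,0)$. The *type* of a sheaf $E$ is $(r,c_1,c_2)$, with $c_1\in NS(X)$, and its slope is $\mu(E)=c_1/r\in NS(X)\otimes\mathbf Q$. We call $E$ *unobstructed* if the traceless group $\mathrm{Ext}^2(E,E)_0$ vanishes; it is then a smooth point of the stack of sheaves. An *elementary diminution* of $E$ is the kernel of a surjection $E\to\mathcal O_x$. It raises $\Delta$ by $1/r$.

Nef and ample classes are rational. For $\alpha$ nef, a sheaf is *$\alpha$-(semi)stable* if it is torsion-free and (semi)stable for the slope $\mu\cdot\alpha$. For $\beta$ ample, *$(\alpha,\beta)$-semistability* refers to the pair $(\mu\cdot\alpha,\mu\cdot\beta)$, ordered lexicographically. It is equivalent to $(\alpha+\varepsilon\beta)$-semistability for all small $\varepsilon>0$.

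We use the following facts from [Hu&Le], for an ample class. Semistable sheaves satisfy $\Delta\ge0$ (Bogomolov). Their tensor products and exterior powers are semistable modulo torsion. The saturated subsheaves of a given sheaf with degree bounded below form a bounded family (Grothendieck's lemma). For surface theory we refer to [BHPV].

**Notation.** For an exact sequence $0\to F\to E\to G\to0$, with $F$ and $G$ of positive ranks $ar$ and $br$, put
$$\xi=\mu(F)-\mu(G),\qquad \rho=\max(a,b),\qquad\zeta=\rho\,\xi .$$
Additivity of the Chern character and Riemann–Roch give
$$\Delta(E)=a\Delta(F)+b\Delta(G)-\tfrac12ab\,\xi^2,\tag{1}$$
$$\chi(F,G)=abr^2\big(\chi+\tfrac12\xi(\xi+K)-\Delta(F)-\Delta(G)\big).\tag{2}$$
Applying (1) and the Hodge index theorem to an $(\alpha,\beta)$-Harder–Narasimhan filtration extends Bogomolov's inequality to every nef $\alpha\ne0$.

Suppose that $\chi(F,G)\ge0$, $\Delta(F)\ge0$ and $\Delta(G)\ge-\theta$. Since $\rho-ab=\rho^2$, formulas (1) and (2) yield
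$$\Delta(E)\le\chi^++\tfrac12\zeta(\zeta+K)+(\rho-b)\theta.\tag{3}$$

**LEMMA 1.** — *Let $\alpha\ne0$ be nef, $\beta$ ample, and $\alpha_s=(1-s)\alpha+s\beta$. For each type there are rationals $0=s_0<\dots<s_k=1$ such that a sheaf of this type which is $\alpha_s$-semistable for one $s\in(s_i,s_{i+1})$ is so for all $s\in[s_i,s_{i+1}]$.*

*Proof.* The $s$ for which a given $E$ is $\alpha_s$-semistable form a closed interval. If $s\in(0,1)$ is an endpoint, Grothendieck's lemma gives a saturated $F\subset E$ with $\xi\cdot\alpha_s=0$ and $\xi\cdot\alpha\ne0$. Both $F$ and $G$ are $\alpha_s$-semistable, so (1) bounds $-\xi^2$ in terms of the type. As $r!\,\xi$ is integral, these $s$ are rational, and by the Hodge index theorem only finitely many lie outside any neighbourhood of $0$.

They do not accumulate at $0$ either. Indeed $|\xi\cdot\beta|=(1-s)|\xi\cdot\alpha|/s$ is at least of order $1/s$, whereas Cauchy–Schwarz in $\alpha_s^\perp$ gives
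$$(\xi\cdot\beta)^2\le(-\xi^2)\big((\beta\cdot\alpha_s)^2/\alpha_s^2-\beta^2\big)=O(1/s).\qquad\square$$

**LEMMA 2.** — *Let $\alpha$ be nef, possibly zero, let $\beta$ be ample, and let $E$ be $\alpha$-semistable. There is an $\alpha$-semistable sheaf $E'$ of the same type which either is $(\alpha,\beta)$-semistable, or has a saturated $(\alpha,\beta)$-semistable subsheaf $F$, with quotient $G$, such that*
$$\xi\cdot\alpha=0,\qquad\xi\cdot\beta>0,\qquad\chi(F,G)\ge0.$$
*If $\alpha=0$, the Harder–Narasimhan $\beta$-slopes of $E'$ lie between the extreme ones of $E$, and in the second case $\mu(F)\cdot\beta$ is the largest of them.*

*Proof.* Suppose that $E$ is not $(\alpha,\beta)$-semistable. We only consider subsheaves $S$ with $\mu(S)\cdot\alpha=\mu(E)\cdot\alpha$, and put $p(S)=(\mu(S)\cdot\beta,\ \chi(S)/\mathrm{rk}\,S)$. Let $F$ maximize $(p(S),\mathrm{rk}\,S)$ lexicographically. It is saturated and $(\alpha,\beta)$-semistable, and such subsheaves of $G=E/F$ satisfy $p<p(F)$.

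If $\chi(F,G)<0$, there is a non-split extension
$$0\to G\to E_1\to F\to0.$$
The sheaf $E_1$ is $\alpha$-semistable and has the type of $E$. If $S\subset E_1$ has $p(S)\ge p(F)$, then $S\cap G=0$ and $p(S)=p(F)$. Moreover $\mathrm{rk}\,S<\mathrm{rk}\,F$, since otherwise $S$ would split the extension. So replacing $E$ by $E_1$ strictly lowers $(p(F),\mathrm{rk}\,F)$. When $\alpha=0$, it does not enlarge the range of the slopes.

This process stops. The number $\mu(F)\cdot\beta$ is discrete and bounded below, hence eventually constant. The $(\alpha,\beta)$-Harder–Narasimhan factors of $G$ have bounded $\beta$-slopes and $\Delta\ge0$. By Riemann–Roch and the Hodge index theorem, $\chi(G)$ is then bounded above, so $\chi(F)$ is bounded below. $\square$

**DEFINITION 3.** — *A nef class $A\neq 0$ has constant $\gamma$, a positive integer, if the following holds. For every ample $\beta$ and every $(A,\beta)$-semistable $W$ with $(\mu(W)\cdot A,\mu(W)\cdot\beta)\le(0,0)$, each subsheaf $W'\subset W\otimes K$ satisfies $h^0(W')\le\gamma\,\mathrm{rk}\,W'$.*

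**LEMMA 4.** — *(i) If $|A|$ is base point free and $A^2>|K\cdot A|$, then $A$ has constant $|K\cdot A|+1$.*

*(ii) If $A$ is the fibre of an elliptic fibration and $\gamma A-K$ is numerically equivalent to a nonzero effective $\mathbf Q$-divisor, then $A$ has constant $\gamma$.*

*Proof.* We may assume that $W'$ is globally generated. Let $C$ be a general member of $|A|$, or a general fibre. Then $W'|_C$ is a globally generated bundle of slope at most $K\cdot A$. Hence
$$h^0(W'|_C)\le\deg W'|_C+\mathrm{rk}\,W'\le(K\cdot A+1)\,\mathrm{rk}\,W'.$$
By semistability, no nonzero section of $W\otimes K$ vanishes on $C$ in case (i), or on $\gamma$ fibres in case (ii). In the latter case $K\cdot A=0$. $\square$

The next lemma is an inequality on tensors from [BCLSZ].

**LEMMA 5.** — *Let $U\subset\mathrm{Hom}(P,Q)$ be a space of linear maps. Put $c=\max_{v\in P}\dim Uv$ and $c'=\max_{\lambda\in Q^*}\dim\lambda U$. Then $\dim U\le cc'$.*

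*Proof.* Fix a basis $(v_k)$ of $P$, and let $U_k\subset U$ be the subspace killing $v_1,\dots,v_k$. Then $\dim U_{k-1}/U_k\le c$. For each $k$ with $U_{k-1}\ne U_k$, choose $\phi_k\in U_{k-1}\setminus U_k$. If $\lambda$ kills none of the $\phi_kv_k$, the forms $\lambda\phi_k$ are independent. So there are at most $c'$ such $k$. $\square$

## III. The construction

Call a divisor $A$ *admissible* if $|A|$ is base point free, $A^2>|K\cdot A|+2$, and the irreducible curves orthogonal to $A$ are $(-2)$-curves $R_1,\dots,R_n$. Fix a smooth curve $C\in|A|$. Its genus satisfies $2<g<C^2$. Put
$$\delta(A)=\chi^++g+\frac18\Big(\frac{(K\cdot A)^2}{A^2}-K^2\Big).$$

We shall modify bundles along smooth curves $D$. Given an exact sequence of bundles $0\to S\to E|_D\to Q\to0$ with $\mathrm{rk}\,Q=k$, the kernel $E'$ of $E\to Q$ is a bundle with $c_1(E')=c_1(E)-kD$ and
$$\Delta(E')=\Delta(E)+\frac{k(r-k)}{r^2}\Big(\mu(Q)-\mu(S)-\frac{D^2}2\Big).\tag{4}$$
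The theorem of Mukai and Sakai [Mu&S] says that, for any $E|_D$ and any $0<k<r$, one can choose $Q$ with $\mu(Q)-\mu(S)\le g(D)$.

Fix $r\ge2$ and $c_1$. Consider the $A$-semistable sheaves of rank $r$ whose first Chern class is congruent to $c_1$ modulo the $R_j$. Such sheaves exist, by the following lemma applied to repeated diminutions of any bundle, with $w$ large.

**LEMMA 1.** — *Let $E$ be torsion-free. Suppose that $|(\mu(S)-\mu(E))\cdot A|\le wA^2$ for the factors $S$ of its $A$-Harder–Narasimhan filtration, where $w\ge1$, and that*
$$\Delta(E)>\delta(A)-g+\tfrac12w(wA^2+K\cdot A).$$
*Then there is an $A$-semistable sheaf of the type of $E$.*

*Proof.* Let $\beta=A+\varepsilon\beta_0$ with $\beta_0$ ample and $\varepsilon$ small. The numbers $(\mu(S)-\mu(E))\cdot\beta/\beta^2$ of the $\beta$-Harder–Narasimhan factors of $E$ lie in $[-w',w']$, with $w'=w+O(\varepsilon)$. Apply Lemma II.2 with $\alpha=0$. If $E'$ is $\beta$-semistable, Lemma II.1 finishes the proof.

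Otherwise put $\sigma=\xi\cdot\beta/\beta^2$ and $u=\rho\sigma$. The corresponding numbers for the factors of $G$ lie in $[-w',b\sigma]$ and have mean $-a\sigma$, and $b\sigma\le w'$. Thus $0<u\le w'$, and their variance is at most $\sigma(w'-a\sigma)$. By Bogomolov's inequality and the Hodge index theorem, (3) applies with $\theta=\frac12\sigma(w'-a\sigma)\beta^2$.

Whether $\rho=a$ or $\rho=b$, we have $(\rho-b)\theta\le\frac12u(w'-u)\beta^2$. The Hodge index theorem for $\zeta+K/2$ gives
$$\zeta(\zeta+K)\le u^2\beta^2+uK\cdot\beta+\tfrac14\big((K\cdot\beta)^2/\beta^2-K^2\big).$$
Therefore
$$\Delta(E)\le\chi^++\tfrac12u(w'\beta^2+K\cdot\beta)+\tfrac18\big((K\cdot\beta)^2/\beta^2-K^2\big).$$
For small $\varepsilon$ this contradicts the hypothesis. $\square$

The discriminants of the sheaves under consideration are discrete and nonnegative. Let $\Delta_0$ be the least one, and call a sheaf attaining it *minimal*. Passing to the double dual shows that minimal sheaves are locally free.

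**LEMMA 2.** — *If $\Delta_0>\delta(A)$, every minimal bundle $E$ has stable restriction to $C$.*

*Proof.* Otherwise, modify $E$ along $C$ by a quotient of some rank $k$ with $\mu(Q)\le\mu(S)$. Modify the result by a Mukai–Sakai quotient of rank $r-k$, and twist by $\mathcal O(C)$. We get a bundle between $E(-C)$ and $E(C)$ with the same $c_1$ as $E$. By (4) and $g<C^2$, it has smaller $c_2$.

After diminutions we have a sheaf with $\Delta=\Delta_0-1/r>\delta(A)-1$. Lemma 1 applies to it with $w=1$ and contradicts minimality. $\square$

**LEMMA 3.** — *If $E$ is minimal, then $H^1(\mathcal End(E)(-kC))=0$ for $k\gg0$.*

*Proof.* Let $q:X\to Y$ be the contraction of $Z=\bigcup R_j$ defined by a large multiple of $A$. The singularities of $Y$ are rational double points, and $K=q^*K_Y$. By Serre duality and Serre vanishing on $Y$, it suffices to prove $R^1q_*\mathcal End(E)=0$.

Let $\tilde E$ be $q^*((q_*E)^{\vee\vee})$ modulo torsion. By [A&V] and [E], it is locally free and $R^1q_*\tilde E^\vee=0$. Locally over $Y$ it is generated by sections, so $R^1q_*\mathcal End(\tilde E)=0$. By duality $H^1_Z(\mathcal End(\tilde E))=0$. Thus sections of $\mathcal End(\tilde E)$ extend across $Z$, and $q_*\mathcal End(E)\subset q_*\mathcal End(\tilde E)$ with finite colength. It follows that
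$$\chi(\mathcal End(E))\le\chi(\mathcal End(\tilde E))-\mathrm{length}\,R^1q_*\mathcal End(E).$$
Now $\tilde E$ agrees with $E$ off $Z$, so $\Delta(\tilde E)\ge\Delta_0$. Since $\chi(\mathcal End)=r^2(\chi-2\Delta)$, the length is zero. $\square$

**PROPOSITION 4.** — *If $A$ is admissible, then for all $r\ge2$ and $c_1$ there is an $A$-semistable bundle with these invariants and $\Delta\le\delta(A)+n/4$.*

*Proof.* Suppose $\Delta_0>\delta(A)$. By Lemma 2, minimal bundles are $A$-stable. Fix one, and let $M$ be the Gieseker moduli space with its rank, determinant and $c_2$, for a polarization $A+\varepsilon\beta_0$ with $\varepsilon$ small. By Lemma II.1, $M$ consists of stable minimal bundles. It is nonempty and projective, and ([Hu&Le], §4.5)
$$\dim M\ge2r^2\Delta_0-(r^2-1)\chi .$$
Restriction maps $M$ to a moduli space of stable bundles on $C$ with fixed determinant, which has dimension $(r^2-1)(g-1)<\dim M$. So some smooth projective curve $T$ maps non-constantly into a fibre. By Tsen's theorem it carries a family $(E_t)$. After a twist, the restriction of this family to $C\times T$ is isomorphic to the constant family $V=E_{t_0}|_C$, by an isomorphism which is the identity at $t_0$.

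This isomorphism extends successively to every $kC\times T$. Indeed $H^0(\mathcal End(V)(-kC))=0$ for $k\ge1$. By Künneth, the obstruction therefore lies in $H^1(C,\mathcal End(V)(-kC))$, and it can be computed at $t_0$, where it vanishes. The extension is again the identity at $t_0$.

Choose $k$ as in Lemma 3. For $t$ near $t_0$ we have $H^1(E_{t_0}^\vee\otimes E_t(-kC))=0$, so the isomorphism on $kC$ lifts to a nonzero map $E_{t_0}\to E_t$. By stability $E_t\simeq E_{t_0}$, a contradiction. Hence $\Delta_0\le\delta(A)$.

After twisting, a minimal bundle has first Chern class $c_1+\sum k_jR_j$ with $0\le k_j<r$. Modify it along each $R_j$ with $k_j>0$ by a Mukai–Sakai quotient of rank $k_j$. This preserves $A$-semistability, and by (4) each step raises $\Delta$ by at most $1/4$. $\square$

## IV. Change of polarization

In this section $X$ is not birationally ruled, so $\chi\ge0$. Let $\pi:X\to X_0$ be the map to the minimal model, a composite of $N$ blow-ups. Write $K=\pi^*K_0+\sum e_i$, where the $e_i$ are the total transforms of the exceptional curves.

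**LEMMA 1.** — *In the notation of Lemma II.1, suppose that a type with discriminant $\Delta$ contains an $\alpha$-semistable sheaf. Suppose also that $\Delta>\chi+\frac12\zeta(\zeta+K)$ for every class $\zeta$ with $\zeta\cdot\alpha\le0<\zeta\cdot\beta$. Then the type contains a sheaf which is $\alpha_s$-semistable for all $s\in[s_{k-1},1]$.*

*Proof.* Given an $\alpha_{s_i}$-semistable sheaf with $i<k$, apply Lemma II.2 to $(\alpha_{s_i},\beta)$. In the second alternative, $F$ and $G$ are $\alpha_{s_i}$-semistable and $\zeta\cdot\alpha\le0<\zeta\cdot\beta$. This contradicts (3) with $\theta=0$. So $E'$ is semistable just beyond $s_i$, hence on $[s_i,s_{i+1}]$. Conclude by induction. $\square$

**LEMMA 2.** — *There are a nef divisor $A_0\not\equiv0$ on $X_0$ and numbers $\delta\ge\chi+1$ and $\gamma$ with the following properties.*

*(i) $K_0\equiv tA_0$ with $t\ge0$, and $A=\pi^*A_0$ has constant $\gamma$.*

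*(ii) Every pair $(r,c_1)$ on $X_0$ with $r\ge2$ is realized by an $A_0$-semistable sheaf with $\Delta\le\delta$.*

*In Kodaira dimension 0 one can take $\delta=9$ and $\gamma=1$. In Kodaira dimension 2 one can take $\delta=\chi+10K_0^2+1+n/4$ and $\gamma=4K_0^2+1$, where $n$ is the number of $(-2)$-curves on $X_0$.*

*Proof.* In each case $\gamma$ comes from Lemma II.4.

*General type.* The divisor $A_0=4K_0$ is base point free by Bombieri's theorem. It is admissible with $g=10K_0^2+1$, and Proposition III.4 applies.

*Enriques and bielliptic surfaces.* The numerical lattice is even and contains a hyperbolic plane. After reflections in $(-2)$-curves we find a nef $D$ with $D^2=2$. By Reider's theorem, $A_0=2D$ is base point free. It is admissible with $g=5$ and $n\le9$, and Proposition III.4 applies.

*K3 and abelian surfaces.* Let $A_0$ be very ample. By [Yo], Theorems 0.1 and 8.1, a primitive Mukai vector of positive rank and positive square is realized by a Gieseker stable sheaf for a general polarization. The square is $r^2(2\Delta-\chi)$. Taking direct sums, with a general polarization close to $A_0$, realizes every type with $\Delta>\chi/2$.

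*Kodaira dimension 1.* Let $A_0$ be the elliptic fibre; any integer $\gamma>t+N$ will do. Choose an ample admissible $B$ on $X_0$ and put $\delta=\delta(B)$. Proposition III.4 and diminutions give a $B$-semistable sheaf with
$$\chi+\frac{(K_0\cdot B)^2}{8B^2}<\Delta\le\delta.$$
Apply Lemma 1 on $X_0$ with $\alpha=B$ and $\beta=A_0+\varepsilon B$. Each $\zeta$ to be tested is orthogonal to some $B'=B+cA_0$ with $c\ge0$, so
$$\zeta(\zeta+K_0)\le\frac{(K_0\cdot B')^2}{4B'^2}\le\frac{(K_0\cdot B)^2}{4B^2}.$$
We obtain a $\beta$-semistable sheaf. For small $\varepsilon$ it is $A_0$-semistable, by Lemma II.1. $\square$

**PROPOSITION 3.** — *For every ample $H$, every $r\ge2$ and every $c_1\in NS(X)$, there is an $H$-semistable bundle $E$ with these invariants and $\Delta(E)\le\delta+N/8$, whose nonzero subsheaves $S$ satisfy*
$$\mu(S)\cdot H=\mu(E)\cdot H\ \Longrightarrow\ \mu(S)\cdot A\le\mu(E)\cdot A.\tag{$*$}$$
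*For a suitable $H$, the bundle $E$ is also $A$-semistable.*

*Proof.* Start from the double dual of the sheaf given by Lemma 2 for $\pi_*c_1$, and pull it back one blow-up at a time. At each stage, adjust $c_1$ by a twist and a modification along the new exceptional curve, on which the bundle is trivial. By (4) this costs at most $1/8$. After diminutions we have an $A$-semistable sheaf with first Chern class $c_1$ and
$$\chi+N/8<\Delta\le\delta+N/8 .$$

We check the hypothesis of Lemma 1 for $\alpha=A$ and $\beta=H$. Let $\zeta\cdot A\le0<\zeta\cdot H$. Put $d_i=\max(\zeta\cdot e_i,0)$ and $\zeta'=\zeta+\sum d_ie_i$. Then $\zeta'\cdot A\le0<\zeta'\cdot H$. So $\zeta'$ is orthogonal to a nonzero nef class, and $\zeta'^2\le0$. Since $\zeta^2=\zeta'^2-\sum d_i^2$ and $\zeta\cdot K\le\sum d_i$, we get
$$\zeta(\zeta+K)\le\sum(d_i-d_i^2)\le N/4 .$$

Let $E$ be the double dual of the sheaf given by Lemma 1. It is semistable for $H$ and for some $(1-s)A+sH$ with $s<1$, which gives $(*)$. The type used above does not depend on $H$, so the last assertion follows from Lemma II.1 with $H=A+\varepsilon\beta_0$. $\square$

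## V. Smoothing the diminutions and their duals

Now let $X$ be arbitrary, $A$ a nef class with constant $\gamma$, and $H$ ample. Let $E$ be a bundle of rank $r\ge2$, with $(A,H)$-Harder–Narasimhan filtration
$$0=F_0\subset\dots\subset F_m=E.$$
Its quotients $G_i$ have ranks $r_i$. Let $X^\circ$ be the open set where they are all locally free. Fibres at a point $x$ are written $E(x)$, $G_i(x)$, and so on.

For $i<j$ put $V_{ij}=\mathrm{Hom}(G_i,G_j\otimes K)$, and let $V_{ii}$ be the traceless part of $\mathrm{Hom}(G_i,G_i\otimes K)$. By Definition II.3 applied to $\mathcal Hom(G_i,G_j)$, every subspace $V\subset V_{ij}$ satisfies
$$\dim V\le\gamma\dim V(x)\quad\text{for general }x,\tag{5}$$
where $V(x)$ is its space of values at $x$.

A *marking* is a finite set of distinct points of $X^\circ$. Each point $x$ carries an index $i$ and either a nonzero *form* $\lambda\in G_i(x)^*$ or a nonzero *vector* $v\in G_i(x)$.

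For $i<j$, an element $\phi\in V_{ij}$ is *compatible* with the marking if $\phi(x)v=0$ for the vectors of index $i$ and $\lambda\phi(x)=0$ for the forms of index $j$. For $i=j$, we require instead that these vectors and forms be eigenvectors of $\phi(x)$ and of its transpose. The marking is *sufficient* if no $V_{ij}$ has a nonzero compatible element.

**LEMMA 1.** — *A general marking with $4\gamma r_i$ forms and $4\gamma r_i$ vectors of each index $i$ is sufficient. The forms of index $1$ may be omitted if $r_1=1$, and the vectors of index $m$ if $r_m=1$.*

*Proof.* By openness, it is enough to treat each pair $(i,j)$ separately. We choose the points one at a time. Let $V\ne0$ be the subspace still compatible, and put
$$\psi=\sqrt{\dim V/(\gamma r_ir_j)}\le1.$$
Let $c,c'$ be the numbers of Lemma II.5 for $V(x)$, with $x$ general. By (5), $\psi^2\le(c/r_j)(c'/r_i)$. So $c\ge r_j\psi$ or $c'\ge r_i\psi$.

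A general vector of index $i$ at $x$ imposes at least $c/2$ conditions on $V$. For $i<j$ it imposes $c$. For $i=j$ it imposes at least $c-1$, and at least one, because a nonzero traceless matrix is not scalar.

If $c\ge r_j\psi$, adding this vector lowers $\psi^2$ by at least $\psi/(2\gamma r_i)$, hence lowers $\psi$ by at least $1/(4\gamma r_i)$. If $c'\ge r_i\psi$, a general form of index $j$ likewise lowers $\psi$ by at least $1/(4\gamma r_j)$. So $V$ becomes zero after at most $4\gamma r_i$ vectors and $4\gamma r_j$ forms.

The points to be omitted only concern $V_{11}$ or $V_{mm}$, which is then zero. $\square$

To a marking with $\ell$ points we attach a filtered perfect complex $\mathbf E$, with steps $\mathbf F_i$ and graded pieces $\mathbf G_i$.

- For a form of index $i$, extend $\lambda$ to $E(x)/F_{i-1}(x)$. Take the corresponding elementary diminution, with the induced filtration.
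- For a vector of index $i$, lift $v$ to $F_i(x)\simeq\mathrm{Ext}^2(\mathcal O_x,F_i)$ and represent it by an exact sequence $0\to F_i\to B^0\to B^1\to\mathcal O_x\to0$. For $k\ge i$, replace $F_k$ by the complex $[(F_k\oplus B^0)/F_i\to B^1]$ in degrees $0,1$.

These operations are performed at all the marked points. The complex $\mathbf E$ has type $(r,c_1(E),c_2(E)+\ell)$ and agrees with $E$ off the marking. Near a marked point of index $i$ it is the sum of its graded pieces. All of them are free except $\mathbf G_i$, which is $\mathcal O^{r_i-1}\oplus\mathcal I_x$ for a form, and the derived dual of this sheaf for a vector.

Let $P$ be the complex of filtration-preserving derived endomorphisms of $\mathbf E$ with trace zero on each graded piece (compare [D&P]). It is an iterated extension of the $R\mathcal Hom(\mathbf G_j,\mathbf G_i)$ for $i<j$ and the $R\mathcal Hom(\mathbf G_i,\mathbf G_i)_0$. These complexes and their duals have cohomology sheaves only in degrees $0$ and $1$. By the local description, $H^0$ of the dual twisted by $K$ is the space of compatible elements of $V_{ij}$.

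**LEMMA 2.** — *Let $Z$ be a subset of the marking whose complement is sufficient. Then $H^1(X,P)\to\bigoplus_{x\in Z}\mathcal H^1(P)_x$ is surjective.*

*Proof.* Define $P_Z$ by the triangle $P_Z\to P\to\bigoplus_{x\in Z}\mathcal H^1(P)_x[-1]$. It suffices to show $H^2(P_Z)=0$, or dually $H^0(P_Z^\vee\otimes K)=0$.

Over $X\setminus Z$, a section of a graded piece of $P^\vee\otimes K$ extends to an element of $V_{ij}$ compatible with the complement of $Z$, so it is zero. Hence every section of $P_Z^\vee\otimes K$ vanishes off $Z$. Near $Z$ the complex $P_Z$ is a sheaf, so $\mathcal H^0(P_Z^\vee)$ is torsion-free there, and the section vanishes everywhere. $\square$

**LEMMA 3.** — *If the marking is sufficient, every class in $H^1(X,P)$ is tangent to a deformation $\mathcal E$ of $\mathbf E$ over $R=\mathbf C[[t]]$.*

*Proof.* The class defines deformations of the triangles $\mathbf F_{k-1}\to\mathbf F_k\to\mathbf G_k$ modulo $t^2$. We have $\mathrm{Ext}^{<0}(\mathbf G_k,\mathbf G_k)=0$, and $\mathrm{Ext}^2(\mathbf G_k,\mathbf G_k)_0=0$ by duality. The trace of the obstruction to deforming a perfect complex is the obstruction to deforming its determinant [Hu&T], which vanishes in characteristic zero. So the deformation of $\mathbf G_k$ extends to all orders, and it algebraizes to a complex $\mathcal G_k$ on $X_R$ by [Lie].

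Suppose $\mathcal F_{k-1}$ constructed. By sufficiency and duality, $\mathrm{Ext}^q(\mathbf G_k,\mathbf F_{k-1})=0$ for $q\ge2$. Nakayama's lemma gives $\mathrm{Ext}^2(\mathcal G_k,\mathcal F_{k-1})=0$. The extension class given modulo $t^2$ therefore lifts to $R$, and defines $\mathcal F_k$. $\square$

**Local form.** Near a point $x$ carrying a form $\lambda$ of index $i$, lift the Koszul resolution of $\mathcal I_x$. This presents $\mathcal E$ as the cokernel of
$$\mathcal O\xrightarrow{\ (z_1,\,z_2,\,tw)\ }\mathcal O^2\oplus\mathcal O^{r-1},\tag{6}$$
where $(z_1,z_2,t)$ are local coordinates on $X_R$. We call $w(x)\in\ker\lambda\subset E(x)$ the *direction* at $x$. It depends linearly on the local first-order class. As this class runs through $\mathcal H^1(P)_x$, the direction takes every value in $F_i(x)\cap\ker\lambda$. This space is nonzero unless $i=1$ and $r_1=1$.

At a point carrying a vector, the same description applies to $\mathcal E^\vee$. A nonzero direction is available there unless $i=m$ and $r_m=1$.

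If all directions are nonzero, (6) shows that $\mathcal E$ is a vector bundle on $X_R$ outside the marked points of the closed fibre. In particular its generic fibre is locally free.

## VI. The generic bundle is stable

We keep the notation of §V, and assume that $E$ is $H$-semistable and satisfies $(*)$. Let $\Sigma$ be the set of saturated $S\subset E$ with $0<\mathrm{rk}\,S<r$ and $\mu(S)\cdot H=\mu(E)\cdot H$.

Call a rank one endomorphism $w\otimes\lambda$ of $E(x)$ *allowed* if, for some $i$, the form $\lambda$ kills $F_{i-1}(x)$ but not $F_i(x)$, and $w\in F_i(x)\cap\ker\lambda$.

**LEMMA 1.** — *There are at most $2r$ distinct points $x_k\in X^\circ$, with allowed endomorphisms $\nu_k=w_k\otimes\lambda_k$, such that every $S\in\Sigma$ is a subbundle near the $x_k$, and no $S\in\Sigma$ has $\nu_kS(x_k)\subset S(x_k)$ for all $k$.*

*Proof.* By the Jordan–Hölder theorem, the pair $(d,D)=(\mathrm{rk}\,S,\det S)$ takes finitely many values. Each bundle $\Lambda^dE\otimes D^{-1}$ is semistable of degree zero. The subsheaf generated by its sections thus has degree zero, so it is trivial and saturated. In other words, $\mathrm{Hom}(D,\Lambda^dE)\otimes D$ is a saturated subsheaf of $\Lambda^dE$.

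These subsheaves are subbundles over a dense open set $X'\subset X^\circ$. The decomposable elements of the projective spaces of the $\mathrm{Hom}(D,\Lambda^dE)$ identify $\Sigma$ with a projective algebraic set, and $(S,x)\mapsto S(x)$ is a morphism on $\Sigma\times X'$.

If $m>1$, then $E$ is not $A$-semistable, so $\mu(F_i)\cdot A>\mu(E)\cdot A$ for $0<i<m$. By $(*)$, $\mathrm{Hom}(\det F_i,D)=0$ whenever $d=\mathrm{rk}\,F_i$. Hence, at a general point $x$, no $S(x)$ equals any $F_i(x)$.

Choose a basis $b_1,\dots,b_r$ of $E(x)$ adapted to the filtration. Take the $r-1$ elementary matrices $b_{k+1}\mapsto b_k$. For each block with $r_i\ge2$, take also the one sending the first vector of the block to the last. All of them are allowed. A subspace invariant under the first family is spanned by an initial segment of the basis, and the second family forces it to be some $F_i(x)$.

So no $S(x)$ is invariant under all these matrices. Since $\Sigma$ is projective, this remains true when they are moved to distinct nearby points. $\square$

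**PROPOSITION 2.** — *For every integer $\ell\ge(8\gamma+4)r$, there is an $H$-stable bundle of type $(r,c_1(E),c_2(E)+\ell)$. If $E$ is $A$-semistable, it can be chosen unobstructed.*

*Proof.* Mark the points $x_k$ with the forms $\lambda_k$. Add $4\gamma r_i+1$ general forms and as many general vectors of each index $i$, with the omissions of Lemma V.1. This uses at most $(8\gamma+4)r$ points. Complete the marking to $\ell$ points with forms of index $m$.

The marking remains sufficient after removing all the $x_k$ and any one other point. By Lemma V.2, the classes in $H^1(X,P)$ with direction $w_k$ at each $x_k$ form a nonempty affine space, and its general member has nonzero direction at every marked point. Integrate such a class by Lemma V.3. The generic fibre of $\mathcal E$ is then a vector bundle.

Suppose that it is not geometrically $H$-stable. After a base change $t=u^e$, it has a subsheaf of rank $0<d<r$ and $H$-slope at least that of $E$. Extend this to a saturated subsheaf $\mathcal S\subset\mathcal E$ off the marked points. Since $E$ is semistable, the closed fibre of $\mathcal S$ agrees with some $S\in\Sigma$ outside a finite set.

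Fix $x=x_k$. The line bundle $\det\mathcal S$ extends across $x$. A local generator gives a section $\sigma$ of $\Lambda^d\mathcal E$ on a punctured neighbourhood of $x$. Its restriction $\sigma_0$ to $u=0$ generates $\det S$ in codimension one, hence also at $x$.

By (6), $\mathcal E$ has trivializations on $z_1\ne0$ and on $z_2\ne0$ which reduce to the same trivialization of $E$. Their transition matrix is
$$1+\frac{u^e\,\nu}{z_1z_2},$$
where $\nu$ is regular and $\nu(x)$ is a nonzero multiple of $\nu_k$. Expand $\sigma=\sum_j\sigma^{(i)}_ju^j$ in the trivialization on $z_i\ne0$. The entries of $\sigma_j^{(i)}$ lie in $\mathbf C[[z_1,z_2]][1/z_i]$. Comparing coefficients of $u^e$ gives
$$\sigma^{(1)}_e-\sigma^{(2)}_e=\pm\frac{\nu|_{u=0}\cdot\sigma_0}{z_1z_2},$$
where $\nu$ acts as a derivation. The monomial $1/(z_1z_2)$ does not occur on the left. Hence $\nu_k\cdot\sigma_0(x_k)=0$, so $S(x_k)$ is $\nu_k$-invariant. This holds for every $k$, contradicting Lemma 1.

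If $E$ is $A$-semistable, then $m=1$ and $\mathrm{Ext}^2(\mathbf E,\mathbf E)_0=0$. The generic fibre is then unobstructed by semicontinuity. All these properties are open, so spreading out gives a bundle over $\mathbf C$. $\square$

Taking $A=H$ and using Proposition III.4 and Lemma II.4, we get a first consequence.

**COROLLARY 3.** — *Let $X$ be any surface and $H$ an ample admissible divisor, for instance a large multiple of a given polarization. Every type with $r\ge2$ and $\Delta\ge\delta(H)+8|K\cdot H|+12$ contains an unobstructed $H$-stable bundle.*

Propositions IV.3 and VI.2 together give the main result, with $\tau=\delta+N/8+8\gamma+4$ in the notation of Lemma IV.2.

**THEOREM 4.** — *Let $X$ be a smooth complex projective surface which is not birationally ruled. There is a number $\tau$, depending only on $X$, such that for every polarization $H$, every $r\ge2$, every $c_1\in NS(X)$ and every integer*
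$$c_2\ \ge\ \frac{r-1}{2r}\,c_1^2+r\tau,$$
*there is an $H$-stable vector bundle of type $(r,c_1,c_2)$.*

*Let $X$ be obtained by $N$ blow-ups from its minimal model $X_0$. In Kodaira dimension 0 one can take $\tau=N/8+21$. If $X$ is of general type and $X_0$ has canonical class $K_0$ and $n$ $(-2)$-curves, one can take*
$$\tau=\chi(\mathcal O_X)+42K_0^2+\frac n4+\frac N8+13.$$
*In both cases $\tau\le400\,b_2(X)$.*

For general type, the last inequality follows from $n+N<b_2(X)$, Noether's formula, and $K_0^2\le3c_2(X_0)\le9b_2(X_0)$.

**THEOREM 5.** — *Suppose $p_g(X)>0$, and let $\tau$ be as above. Every type with $r\ge2$ and $\Delta\ge2r\tau$ contains an unobstructed vector bundle which is stable for all polarizations of $X$.*

*Proof.* By the last assertions of Propositions IV.3 and VI.2, there is an unobstructed bundle $E_0$ with the given $r$ and $c_1$, stable for some polarization, with $\Delta(E_0)\le\tau$. Fix $0\ne\omega\in H^0(K)$, with divisor $D$. Let $E'$ be a diminution of $E_0$ at $\ell=r(\Delta-\Delta(E_0))$ distinct points off $D$. It is stable and unobstructed.

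For a torsion-free sheaf $G$, consider the form of Mukai and Tyurin ([Mu], [Ty]) on $\mathrm{Ext}^1(G,G)$:
$$\omega_G(\phi,\phi')=\omega\,\mathrm{tr}(\phi\phi').$$
By Serre duality, its kernel is that of $\omega:\mathrm{Ext}^1(G,G)\to\mathrm{Ext}^1(G,G\otimes K)$. For both $E_0$ and $E'$, this kernel is the cokernel of $H^0(K)\to H^0(D,\mathcal End(E_0)\otimes K)$. Since $\dim\mathrm{Ext}^1(E',E')=\dim\mathrm{Ext}^1(E_0,E_0)+2r\ell$, the form $\omega_{E'}$ has rank at least $2r\ell$.

The general deformation of $E'$ is locally free. Indeed, the proofs of Lemmas V.2 and V.3 apply to the trivial filtration of $E_0$, for which the empty marking is sufficient. We thus get a smooth irreducible variety $B$, étale over the moduli space, carrying a family of stable unobstructed bundles $E$ with $\mathrm{rk}\,\omega_E\ge2r\ell$. Suppose that each of them fails to be stable for some polarization.

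A sheaf which is semistable for one polarization and not stable for another is strictly semistable somewhere on the segment joining them, as in Lemma II.1. Split it there, apply (1), and repeat with the pieces. Each $E$ then has a filtration with at least two quotients $G_i$, all stable for every polarization, such that
$$\sum r_i\Delta(G_i)\le r\Delta,\qquad r_i=\mathrm{rk}\,G_i.$$

There are countably many relative flag schemes over $B$. So one of them contains an irreducible subvariety which dominates $B$ and in which such filtrations are dense. By generic smoothness, for some such filtration every class in $\mathrm{Ext}^1(E,E)$ lifts to a filtered class. For filtered classes, $\mathrm{tr}(\phi\phi')$ is the sum of the traces on the $G_i$. Hence
$$\mathrm{rk}\,\omega_E\le\sum\dim\mathrm{Ext}^1(G_i,G_i).$$

Each $G_i$ is simple, and $\dim\mathrm{Ext}^2(G_i,G_i)\le\gamma r_i^2$ by Definition II.3. Riemann–Roch, with $\chi\ge0$, $\Delta(G_i)\ge0$ and $r_i\le r-1$, now gives
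$$2r^2\big(\Delta-\Delta(E_0)\big)\le\sum r_i^2\big(2\Delta(G_i)+\gamma+1\big)\le2(r-1)r\Delta+(\gamma+1)r^2 .$$
Thus $\Delta\le r\big(\tau+(\gamma+1)/2\big)<2r\tau$, a contradiction. $\square$

**Remarks.**

1. A uniform $\tau$ exists exactly when $X$ has no fibration with general fibre $f\simeq\mathbf P^1$. Given such a fibration and $r\nmid c_1\cdot f$, no sheaf with these invariants is $f$-semistable. By Lemma II.1, for each $c_2$ some polarization then admits no semistable sheaf (compare [Li&Q], Theorem 3.1). The only birationally ruled surface without such a fibration is $\mathbf P^2$, which is covered by Corollary 3.

2. The coefficient $1/8$ of $N$ is optimal, so growth linear in $b_2$ is necessary. Blow up $N$ distinct points of $X_0$, and take $r=2$ and $c_1=\sum e_i$. If $E$ is semistable for a polarization close enough to an ample class of $X_0$, then $E_0=(\pi_*E)^{\vee\vee}$ is semistable with $c_1=0$. Hence $2\chi-c_2(E)=\chi(E)\le\chi(E_0)\le2\chi$, which means $\Delta(E)\ge N/8$.
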